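\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\def\bR{\mathbb{R}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cD{\mathcal{D}}
\def\cL{\mathcal{L}}
\def\cO{\mathcal{O}}
\def\cR{\mathcal{R}}
\def\cV{\mathcal{V}}
\def\cW{\mathcal{W}}
\def\sA{\mathsf{A}}
\def\sN{\mathsf{N}}
\def\sT{\mathsf{T}}
\def\sZ{\mathsf{Z}}
\def\vp{\mathsf{p}}
\def\sw{\mathsf{w}}
\def\ep{\varepsilon}
\DeclareMathOperator*{\osc}{osc}

\begin{document}
\title[Time fractional equations of H\"ormander type]{H\"older and $L_p$-estimates for time fractional equations of H\"ormander type with measurable coefficients}
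\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider time fractional equations in divergence form built from smooth vector fields $X_1,\ldots,X_m$, a drift $X_0$, and a bounded measurable elliptic matrix. We prove that weak solutions are H\"older continuous whenever $\partial_t,X_0,\ldots,X_m$ satisfy H\"ormander's condition. If the matrix is measurable in time or in one spatial variable, and has small mean oscillation in the remaining variables, we also prove interior $L_p$-estimates and solvability on the torus. The bracket condition is strictly weaker than its counterpart for the usual time derivative. The results apply to fractional Klein--Kramers equations, and even to some transport equations with no diffusion.
\end{abstract}

\maketitle

\section{Introduction}

We study degenerate equations with memory of the form
\begin{equation}\label{main}
\partial_t^\alpha u+X_0u=X_i\left(a^{ij}X_ju+a^iu+g_i\right)+b^iX_iu+cu+f
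\end{equation}
in a cylinder $(0,T)\times\Omega\subset\bR^{1+d}$, with the initial condition $u(0,\cdot)=u_0$. Here
$$
X_i=\sum_{k=1}^d\sigma_i^k(t,x)D_k,\quad i=0,\ldots,m,
$$
are smooth real vector fields, repeated indices are summed from $1$ to $m$, and the matrix $(a^{ij})$ is bounded, measurable, and uniformly positive. The Caputo derivative of order $\alpha\in(0,1)$ is
$$
\partial_t^\alpha u=\partial_tI^{1-\alpha}(u-u_0),\quad
I^{1-\alpha}u(t)=\frac1{\Gamma(1-\alpha)}\int_0^t(t-s)^{-\alpha}u(s)\,ds.
$$

When $X_i=D_i$, $i=1,\ldots,d$, the regularity theory of \eqref{main} rests on two theorems. Zacher \cite{Za} proved that weak solutions are H\"older continuous for arbitrary measurable $a^{ij}$. Dong and Kim \cite{DK2} proved that $Du$ is as integrable as $f$ and $g$, provided that $a^{ij}$ is measurable in one spatial variable and has small mean oscillation in the others. Related results treat other memory kernels, nonlocal spatial operators, weights, and coefficients measurable in time; see \cite{ACV,CR,DK1,DK3,DR,KRZ}. In all these works the diffusion acts in every spatial direction. This leaves out the basic models of anomalous transport for particles with inertia. One is the fractional Klein--Kramers equation of Metzler and Klafter \cite{MK},
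\begin{equation}\label{KK}
\partial_t^\alpha u+v\cdot D_xu=D_{v_i}(a^{ij}D_{v_j}u+a^iu).
\end{equation}
Another comes from the model of Friedrich et al.\ \cite{FJBE}, in which the memory acts along free trajectories:
\begin{equation}\label{LW}
(\partial_t+v\cdot D_x)^\alpha u=D_{v_i}(a^{ij}D_{v_j}u+a^iu).
\end{equation}
We know of no earlier H\"older estimate for either equation with measurable coefficients.

We prove the interior versions of both theorems for \eqref{main}, assuming only that
\begin{equation}\label{H}
\partial_t,\ X_0,\ X_1,\ldots,X_m\ \text{ and their iterated brackets span }\bR^{1+d}\text{ at every point.}\tag{H}
\end{equation}
Theorem \ref{thmA} gives H\"older continuity for all measurable $a^{ij}$. Theorems \ref{thmB} and \ref{thmC} give $L_p$-estimates for $X_1u,\ldots,X_mu$, and solvability on the torus for all $p\in(1,\infty)$, when $a^{ij}$ has partially small mean oscillation. No group structure is assumed, and brackets of any length are allowed.

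For the usual time derivative, H\"ormander's condition concerns the fields $\partial_t+X_0,X_1,\ldots,X_m$. In \eqref{H} the fields $\partial_t$ and $X_0$ count separately, so memory produces regularity which is absent when $\alpha=1$. For example, solutions of
\begin{equation}\label{ex}
\partial_t^\alpha u+D_2u=D_1\left(a(t,x_1,x_2)D_1u\right)
\quad\text{and}\quad
\partial_t^\alpha u+\sum_{k=1}^dt^{k-1}D_ku=0
\end{equation}
with bounded initial data are H\"older continuous in all variables for $t>0$. For $\alpha=1$ both equations transport discontinuities.

There is a large literature on local operators of this type, beginning with H\"ormander \cite{Ho} and Rothschild and Stein \cite{RS}. We refer to \cite{BZ,DY} for $L_p$-estimates with discontinuous coefficients. The De Giorgi--Nash theory for kinetic equations is developed in \cite{PP,GIMV,GI}, and for more general hypoelliptic operators in \cite{An,CMS,DH}. The work of Dietert and Hirsch \cite{DH} is the closest to our treatment of H\"older continuity. For smooth coefficients it is known from the Malliavin calculus that the directions of jumps can take part in a bracket condition; see \cite{Zh,HPZ}.

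The methods of \cite{Za,DK2} use Sobolev and Poincar\'e inequalities in $x$, and \cite{DK2} also differentiates the equation in $t$ and in the tangential variables. These tools are not available for \eqref{main}. Our starting point is a subelliptic estimate for the operator with $a^{ij}=\delta_{ij}$. Its proof follows Kohn's scheme \cite{Ko}, except that brackets with $\partial_t$ are reached through commutators of flows, because the energy controls only $\alpha/2$ derivatives in $t$. Next we give $\partial_t$ the weight $2/\alpha$ and lift the equation to a nilpotent group, in the manner of \cite{RS,Go}. On the group the memory is a one-sided jump operator along a single vector field.

As in \cite{PP,GIMV,DH}, we compare subsolutions with solutions of the smooth equation, and as in \cite{GI,DH} we use Moser's logarithmic transform. The main point is that a limit of normalized logarithms is monotone along the drift and along the time direction \emph{separately}. This is why \eqref{H} suffices. The second monotonicity comes from the convexity defect of the jump term, which plays a role like that of the extra energy term in \cite{ACV}.

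For the $L_p$-estimates we blow up, as in \cite{Si,Se}, and identify the limit by the lamination formula of Murat and Tartar \cite{Ta}. The H\"older estimate yields a Liouville theorem for the limit equation. It follows that the tangential derivatives and the conormal derivative, which are the unknowns used in \cite{DK2}, are nearly constant on suitable balls. We conclude by the level set method of Caffarelli and Peral \cite{CP}, in the stopping time form of \cite{AM}.

Section \ref{sec2} contains the statements. Section \ref{sec3} sets up the lifting, and Section \ref{sec4} proves local estimates for subsolutions. The H\"older estimate is proved in Section \ref{sec5}. The blow-up and level set arguments occupy Section \ref{sec6}, and the $L_p$ theorems are completed in Section \ref{sec7}. The subelliptic estimate is proved in the Appendix.

\section{Notation and main results}\label{sec2}

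\subsection{Notation}
We write $z=(t,x)$, $\Omega_T=(0,T)\times\Omega$, and $Xu=(X_1u,\ldots,X_mu)$. The formal adjoint of $X_i$ is $X_i^*=-X_i-\operatorname{div}X_i$. The average of $F$ over a set $\cA$ is $(F)_{\cA}$. Suprema, infima, and oscillations of measurable functions are essential ones. We take $m\ge1$, but any of the fields may vanish identically.

The vector fields and the coefficients are defined on $\bR^{1+d}$. The coefficients are real and measurable, and for some $\nu\in(0,1)$ and $K\ge1$,
\begin{equation}\label{ell}
a^{ij}\zeta_i\zeta_j\ge\nu|\zeta|^2\quad(\zeta\in\bR^m),\qquad |a^{ij}|\le\nu^{-1},
\end{equation}
and $|a^i|,|b^i|,|c|\le K$. Symmetry is not assumed. The set $\Omega\subset\bR^d$ is open and bounded. \emph{We assume throughout that \eqref{H} holds on the closure of a bounded open set $\cV\supset[0,T]\times\overline\Omega$.}

Let $\cW_p(\Omega_T)$ be the space of $u\in L_p(\Omega_T)$ with $Xu\in L_p(\Omega_T)$, normed by $\|u\|_{L_p}+\|Xu\|_{L_p}$. A function $u\in\cW_p(\Omega_T)$ is a weak solution of \eqref{main} with initial value $u_0$ if
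\begin{multline}\label{weak}
\int_{\Omega_T}\left(-I^{1-\alpha}(u-u_0)\,\phi_t+uX_0^*\phi\right)dz\\
=\int_{\Omega_T}\left((a^{ij}X_ju+a^iu+g_i)X_i^*\phi+(b^iX_iu+cu+f)\phi\right)dz
\end{multline}
for all $\phi\in C_0^\infty([0,T)\times\Omega)$.

Put $(Z_0,\ldots,Z_{m+1})=(X_0,\ldots,X_m,\partial_t)$. Let $\mathfrak f$ be the free Lie algebra on generators $e_0,\ldots,e_{m+1}$, graded by the weights
$$
\sw_0=2,\quad \sw_1=\cdots=\sw_m=1,\quad \sw_{m+1}=2/\alpha.
$$
The weight of a bracket is the sum of the weights of its entries. For $S\ge2/\alpha$, let $\{e_I\}$ be a basis of the span of the brackets of weight at most $S$. We choose it to consist of brackets and to contain the generators. Let $\sw_I$ be the weight of $e_I$, and let $Z_I$ be the corresponding bracket of the $Z_i$. We fix $S$ so large that the $Z_I$ span $\bR^{1+d}$ on $\overline\cV$. Let $n_0$ be the number of indices $I$. For $\xi\in\bR^{n_0}$ set
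$$
B_r=\{\xi:|\xi_I|<r^{\sw_I}\text{ for all }I\},\quad
E_z(\xi)=\exp\Big(\sum_I\xi_IZ_I\Big)z,\quad \cB_r(z)=E_z(B_r).
$$
For small $r$ the sets $\cB_r(z)$ are the balls of Nagel, Stein, and Wainger \cite{NSW} for these weights. When $X_0=0$ and $X_i=D_i$, they are products of $(t-r^{2/\alpha},t+r^{2/\alpha})$ with cubes of side $2r$.

\subsection{Main results}
The constants $N$ below depend on $\alpha$, $\nu$, $K$, $S$, the vector fields, and the sets involved, and on $p$ and $R_0$ where these appear. They do not otherwise depend on the coefficients. The first theorem requires no regularity of $a^{ij}$.

\begin{theorem}\label{thmA}
There exist $q=q(m,\alpha,S)\in(2,\infty)$ and $\beta=\beta(m,\alpha,S,\nu)\in(0,1)$ with the following property. Let $\Omega'\Subset\Omega$ and $0<\tau<T'<T$. If $u\in\cW_2(\Omega_T)$ is a weak solution of \eqref{main} with $u_0\in L_\infty(\Omega)$ and $f,g\in L_q(\Omega_T)$, then
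\begin{multline*}
\|u\|_{L_\infty((0,T')\times\Omega')}+\|u\|_{C^\beta((\tau,T')\times\Omega')}\\
\le N\left(\|u\|_{L_2(\Omega_T)}+\|u_0\|_{L_\infty(\Omega)}+\|f\|_{L_q(\Omega_T)}+\|g\|_{L_q(\Omega_T)}\right).
\end{multline*}
If $u_0=0$, one can take $\tau=0$.
\end{theorem}

For the $L_p$-estimates we single out one variable $\varphi$, in which no regularity is required. Either $\varphi=t$, or $\varphi=x_1$ and
\begin{equation}\label{norm}
X_1x_1=1,\qquad X_ix_1=0\quad\text{for }i=0,2,\ldots,m.
\end{equation}
Near a point where $Xx_1\ne0$, one can arrange \eqref{norm} by replacing $X_1,\ldots,X_m$ with smooth linear combinations and moving a multiple of $X_1$ from $X_0$ to the lower-order terms.

\begin{assumption}[$\gamma_0$]\label{bmo}
There is $R_0>0$ such that, for every $z\in\cV$ and $r\le R_0$, some measurable matrix function $\bar a$ of one real variable satisfies \eqref{ell} and
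$$
\big(|a-\bar a(\varphi)|\big)_{\cB_r(z)}\le\gamma_0.
$$
\end{assumption}

This holds for every $\gamma_0>0$ if, for instance, $a^{ij}$ is measurable in $\varphi$ and uniformly continuous in the other variables.

\begin{theorem}\label{thmB}
Let $p\in[2,\infty)$. There is $\gamma_0>0$, depending only on $\alpha$, $\nu$, $p$, $S$, $\cV$, and the vector fields, such that Assumption \ref{bmo} $(\gamma_0)$ implies the following. Let $\Omega'\Subset\Omega$ and $T'<T$. If $u\in\cW_2(\Omega_T)$ is a weak solution of \eqref{main} with $u_0=0$ and $f,g\in L_p(\Omega_T)$, then $u\in\cW_p((0,T')\times\Omega')$ and
$$
\|u\|_{\cW_p((0,T')\times\Omega')}\le N\left(\|u\|_{L_2(\Omega_T)}+\|f\|_{L_p(\Omega_T)}+\|g\|_{L_p(\Omega_T)}\right).
$$
\end{theorem}

\begin{theorem}\label{thmC}
Let $p\in(1,\infty)$ and $\Omega=(-2,2)^d$, and let the vector fields and the coefficients be $\mathbb Z^d$-periodic in $x$. There is $\gamma_0>0$, with the same dependence as in Theorem \ref{thmB}, such that Assumption \ref{bmo} $(\gamma_0)$ implies the following. For all $f,g\in L_p((0,T)\times\mathbb T^d)$, equation \eqref{main} has a unique weak solution $u\in\cW_p((0,T)\times\mathbb T^d)$ with $u_0=0$, and
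$$
\|u\|_{\cW_p}\le N\|f\|_{L_p}+N\|g\|_{L_p}.
$$
\end{theorem}

\begin{remark}
In \eqref{KK} we have $X_0=v\cdot D_x$, $X_i=D_{v_i}$, and $[X_i,X_0]=D_{x_i}$. In the variables $(t,y,v)$ with $y=x-tv$, equation \eqref{LW} takes the form \eqref{main} with $X_0=0$, $X_i=D_{v_i}-tD_{y_i}$, and $[X_i,\partial_t]=D_{y_i}$. Thus \eqref{H} holds for both equations, and Theorem \ref{thmB} applies with $\varphi=t$ or $\varphi=v_1$. For the second equation in \eqref{ex}, take $X_1=0$ and bracket $X_0$ repeatedly with $\partial_t$.
\end{remark}

\begin{remark}
Condition \eqref{H} is necessary on a dense set. Suppose that it fails at every point of an open subset of $\Omega_T$. The Lie algebra then has constant rank less than $d+1$ on some cylinder $(t_1,t_2)\times\Omega_1$. After shrinking the cylinder, the Frobenius theorem gives a function $\psi(x)$ which changes sign, has nonzero gradient, and is annihilated there by all the $X_i$. Let $0\not\equiv\eta\in C_0^\infty((t_1,t_2))$. The discontinuous function $u=\eta(t)1_{\psi>0}$ solves \eqref{main} in $(0,T)\times\Omega_1$ with $a^i=c=0$, $g=0$, $u_0=0$, and the bounded right-hand side $f=1_{\psi>0}\partial_t^\alpha\eta$.
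\end{remark}

\begin{remark}
The exponents $q$ and $\beta$ are not optimized, and we prove no estimates at a lateral boundary. By the examples \eqref{ex}, Theorem \ref{thmA} cannot hold uniformly as $\alpha\to1$.
\end{remark}

\section{Lifting and scaling}\label{sec3}

We shall change coordinates, so we let the memory act along an arbitrary vector field. A \emph{system} is a tuple $\sZ=(Z_0,\ldots,Z_{m+1})=(X_0,\ldots,X_m,Y)$ of smooth vector fields on an open subset of $\bR^n$. We define $Z_I$, $E_z$, and $\cB_r(z)$ as before, with the same $S$. We work in a bounded open set $\cO$ on whose closure the $Z_I$ span $\bR^n$; in particular $n\le n_0$. Put
$$
\sT_su=u\circ e^{-sY},\quad
\cD_hu=c_\alpha\int_0^h(u-\sT_su)\frac{ds}{s^{1+\alpha}},\quad
\cD=\cD_1,\quad \cO^*=\bigcup_{0\le s\le1}e^{-sY}\cO,
$$
where $c_\alpha=\alpha/\Gamma(1-\alpha)\le\alpha$. For locally integrable $u$, the integral converges at $s=0$ in the sense of distributions. We always assume that $\cO^*$ is relatively compact in the domain of the system. After multiplication by a cutoff function equal to one near $\overline{\cO^*}$, the fields may be regarded as compactly supported in $\bR^n$.

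For $u\in L_2(\cO^*)$ with $Xu,f,g\in L_2(\cO)$, we consider the distributional inequality
\begin{equation}\label{E}
\cD_hu+X_0u\le X_i(a^{ij}X_ju+g_i)+b^iX_iu+f\quad\text{in }\cO.
\end{equation}
We call $u$ a \emph{subsolution} if \eqref{E} holds with $h=1$, and a \emph{solution} if it holds with $h=1$ and equality. For bounded $u$ we can pass from $h=1$ to any $h<1$ by changing $f$ by at most $2h^{-\alpha}\|u\|_{L_\infty(\cO^*)}$.

A family of systems is \emph{uniform} if it is bounded in $C^\infty$ and the largest $n\times n$ minor of $(Z_I)$ is bounded away from zero on $\overline\cO$. The constants in Sections \ref{sec3}--\ref{sec5} and in the Appendix depend on the system only through such bounds. Hence they can be taken the same for all members of a uniform family.

To put \eqref{main} in this form, we use the scaling $(t,x)\to(r^{2/\alpha}t,rx)$ to assume $T<1$. We take $Y=\partial_t$ and extend $u$, $f$, and $g$ by zero for $t<0$. For $t<T$ we then have $\partial_tI^{1-\alpha}u=\cD_\infty u=\cD u+u/\Gamma(1-\alpha)$. Thus \eqref{weak} says that
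\begin{equation}\label{red}
\cD u+X_0u=X_i(a^{ij}X_ju+a^iu+g_i)+b^iX_iu+cu+f+\frac{u_0t^{-\alpha}1_{t>0}-u}{\Gamma(1-\alpha)}
\end{equation}
in $(-\infty,T)\times\Omega$.

Let $\mathfrak g$ be the quotient of $\mathfrak f$ by the span of the brackets of weight greater than $S$. We identify $\mathfrak g$ with $\bR^{n_0}$ through the basis $\{e_I\}$. The Campbell--Hausdorff product makes it a nilpotent group $G$. The dilations $(\delta_r\xi)_I=r^{\sw_I}\xi_I$ are automorphisms of $G$, and $|B_r|=r^Q|B_1|$ with $Q=\sum_I\sw_I$. The left invariant fields $\hat Z_i$ generated by the $e_i$ form a system $\hat\sZ$ on $G$, and a hat marks the objects attached to it. The coordinates $\xi_0,\ldots,\xi_{m+1}$ of the generators are homomorphisms $G\to\bR$, and $\hat Z_i\xi_j=\delta_{ij}$. We write $E_{z,r}=E_z\circ\delta_r$.

The next two lemmas are versions of results in \cite{RS,Go,NSW}. We include proofs because our weights need not be rational.

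\begin{lemma}\label{lift}
There is $r_0>0$ with the following property. For $z\in\overline\cO$ and $r\le r_0$, the map $E_{z,r}$ is a submersion on $B_{r_0/r}$, and there is a system $\sZ^{z,r}$ on $B_{r_0/r}$ such that
$$
Z_i^{z,r}(u\circ E_{z,r})=r^{\sw_i}(Z_iu)\circ E_{z,r}.
$$
As $r\to0$, $\sZ^{z,r}\to\hat\sZ$ in $C^\infty_{\rm loc}(G)$, uniformly in $z$.
\end{lemma}

\begin{proof}
Let $\pi$ be the homomorphism from $\mathfrak f$ to vector fields with $\pi(e_i)=Z_i$. Regard $\xi,\eta\in\bR^{n_0}$ as elements of $\mathfrak f$, and fix an integer $k_0>S$. By variation of constants and Taylor's formula,
\begin{align*}
dE_z(\xi)\eta&=\int_0^1\big((e^{s\pi(\xi)})_*\pi(\eta)\big)(E_z\xi)\,ds\\
&=\pi\Big(\sum_{k<k_0}\frac{(-\operatorname{ad}\xi)^k}{(k+1)!}\eta\Big)(E_z\xi)+R(z,\xi)\eta,
\end{align*}
where $R$ is a finite sum of monomials of degree $k_0$ in $\xi$ times smooth functions.

Take $\eta=\hat Z_i(\xi)$, whose $I$th component is a polynomial of weighted degree $\sw_I-\sw_i$. Computed in $\mathfrak g$, the sum over $k$ equals $e_i$; this is the formula for left invariant fields in exponential coordinates. Computed in $\mathfrak f$, it therefore equals $e_i$ plus brackets of weights $\sw>S$, with coefficients which are homogeneous polynomials of weighted degree $\sw-\sw_i$. Hence
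$$
R_i(z,\xi):=dE_z(\xi)\hat Z_i(\xi)-Z_i(E_z\xi)
$$
is a finite sum of monomials of weighted degree greater than $S-\sw_i$ times smooth functions.

Since $dE_z(0)$ is onto, $dE_z$ has a smooth right inverse $\varsigma$ on $B_{r_0}$ for small $r_0$. Then $dE_z$ maps $\hat Z_i-\varsigma R_i$ to $Z_i$. Let $Z_i^{z,r}$ have the components
$$
r^{\sw_i-\sw_I}(\hat Z_i-\varsigma R_i)_I(\delta_r\xi)=(\hat Z_i)_I(\xi)-r^{\sw_i-\sw_I}(\varsigma R_i)_I(\delta_r\xi).
$$
Because $\sw_I\le S$, the last term tends to zero with all its derivatives.
\end{proof}

For $F\ge0$ we write $\langle F\rangle_{z,r}=(F\circ E_{z,r})_{B_1}$. Fix $\kappa\ge2$ such that $\overline{B_1}\cdot\overline{B_1}\subset B_\kappa$.

\begin{lemma}\label{balls}
After decreasing $r_0$, the following hold for $z\in\overline\cO$ and $r\le r_0$.
\begin{enumerate}
\item The set $\cB_r(z)$ is open and lies between the Euclidean balls with center $z$ and radii $r^S/N$ and $Nr$. If $y\in\cB_r(z)$, then $z\in\cB_r(y)\subset\cB_{\kappa r}(z)$.
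\item We have $|\cB_{2r}(z)|\le N|\cB_r(z)|$ and, for $F\ge0$,
$$
\langle F\rangle_{z,r}\le N(F)_{\cB_r(z)},\qquad (F)_{\cB_r(z)}\le N\langle F\rangle_{z,\kappa^2r}.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
We use Lemma \ref{lift} on a slightly larger set. The first assertion holds because $E_z$ is a submersion. For $\eta\in B_1$, the map $y\mapsto E_{y,r}\eta$ is a diffeomorphism with inverse $y\mapsto E_{y,r}(-\eta)$, and its Jacobian is between $1/2$ and $2$ for small $r$. In particular $y\in\cB_r(z)$ implies $z\in\cB_r(y)$.

Let $y=E_{z,r}\xi$ with $\xi\in B_1$. Then $E_{y,r}\eta=E_{z,r}\Theta(\eta)$, where $\Theta(\eta)=\exp(\sum\eta_IZ_I^{z,r})\xi$. For small $r$ the map $\Theta$ is $C^1$-close to $\eta\mapsto\xi\cdot\eta$. So it is injective on $B_1$, has Jacobian at least $1/2$, and takes values in $B_\kappa$. This proves (1) and
\begin{equation}\label{shift}
\langle F\rangle_{y,r}\le N\langle F\rangle_{z,\kappa r}\quad\text{for }y\in\cB_r(z).
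\end{equation}

To bound $\langle F\rangle_{z,r}$ we may assume that $F=0$ outside $\cB_r(z)$. Exchange $y$ and $z$ in \eqref{shift} and integrate over $y\in\cB_r(z)$. The Jacobian bound gives $|\cB_r(z)|\langle F\rangle_{z,r}\le N\int F$. Applied with radius $2r$ to $F=1_{\cB_r(z)}$, this inequality gives $2^{-Q}\le N|\cB_r(z)|/|\cB_{2r}(z)|$.

Finally, for $y\in\cB_{\kappa r}(z)$ we have $\langle F\rangle_{y,r}\le\kappa^Q\langle F\rangle_{y,\kappa r}\le N\langle F\rangle_{z,\kappa^2r}$. We integrate over these $y$. By (1), the image of $\cB_{\kappa r}(z)$ under each map $y\mapsto E_{y,r}\eta$ contains $\cB_r(z)$. Hence $\int_{\cB_r(z)}F\le N|\cB_{\kappa r}(z)|\langle F\rangle_{z,\kappa^2r}$, and doubling completes the proof.
\end{proof}

Pull-back by a submersion is continuous on distributions and intertwines related vector fields and their flows. Let $u$ be a solution in $\cO$, let $z\in\cO'\Subset\cO$, and fix $R,h\ge1$. For all small $r$, the function $u\circ E_{z,r}$ then satisfies \eqref{E} with equality in $B_R$ for the system $\sZ^{z,r}$, with $(a,b,g,f)$ replaced by
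\begin{equation}\label{resc}
\big(a(y),\ rb(y),\ rg(y),\ r^2f(y)+\cR_h\big),\qquad y=E_{z,r}\xi.
\end{equation}
Here
$$
\cR_h(\xi)=c_\alpha\int_h^{r^{-2/\alpha}}\big(u(y_s)-u(y)\big)\frac{ds}{s^{1+\alpha}},\qquad y_s=e^{-r^{2/\alpha}sY}y\in\cO^*.
$$
By Lemma \ref{balls}, for $\xi\in B_R$ we have
\begin{equation}\label{tail}
y,\,y_s\in\cB_\rho(z)\quad\text{with }\rho=\kappa r(R+s^{\alpha/2}),\quad\text{provided that }\rho\le r_0.
\end{equation}

\section{Auxiliary results}\label{sec4}

In this section and in the Appendix, the fields are compactly supported in $\bR^n$ and $\|\cdot\|$ is the norm of $L_2(\bR^n)$. We set
$$
\cL=\cD+X_0-\sum_{i=1}^mX_i^2.
$$
For $\lambda\ge1$, let $J_\lambda$ be convolution with $\lambda^n\jmath(\lambda\,\cdot)$, where $0\le\jmath\in C_0^\infty$ has integral one. If $V_1,\ldots,V_k$, $k\ge0$, are first-order differential operators with $C_b^\infty$ coefficients, then the operators $\lambda^{-k}V_1\cdots V_kJ_\lambda$ form a bounded family of pseudodifferential operators of order zero. Any bounded family of order zero is uniformly bounded on $L_2$, and the commutators $[Z_i,P]$ of its members $P$ form another such family. Since $\frac d{ds}\sT_{-s}P\sT_s=\sT_{-s}[Y,P]\sT_s$, the norm of $[\sT_s,P]$ on $L_2$ is $O(s)$. Because $\alpha<1$, we obtain
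\begin{equation}\label{comm}
\|[\cD_h,P]u\|+\|[Z_i,P]u\|+\|[Z_i,[Z_i,P]]u\|\le N\|u\|,\qquad h\le1.
\end{equation}
By density, $[\cD_h,J_\lambda]$ and $[Z_i,J_\lambda]$ tend to zero strongly on $L_2$ as $\lambda\to\infty$.

\begin{lemma}[Chain rule]\label{chain}
Let $0<h\le h_1\le1$, and let $u$ satisfy \eqref{E} with $h_1$ in place of $h$. Let $\Phi\in C^2(\bR)$ be convex and nondecreasing, with $\Phi''$ bounded. Then $w=\Phi(u)$ satisfies in $\cO$
\begin{multline}\label{ch}
\cD_hw+\Phi'(u)(\cD_{h_1}-\cD_h)u+X_0w+\frac\nu2\Phi''(u)|Xu|^2\\
\le X_i\big(a^{ij}X_jw+\Phi'(u)g_i\big)+b^iX_iw+\Phi'(u)f+\frac1{2\nu}\Phi''(u)|g|^2.
\end{multline}
The same holds for $\Phi(s)=s_+^2$, with $\Phi''(s)=2\cdot1_{s>0}$.
\end{lemma}

\begin{proof}
Put $G_i=a^{ij}X_ju+g_i$ and $F=b^iX_iu+f$, extend all functions by zero, and let $u_\lambda=J_\lambda u$. On a given compact subset of $\cO$ and for large $\lambda$,
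$$
\cD_{h_1}u_\lambda+X_0u_\lambda\le X_iJ_\lambda G_i+F_\lambda.
$$
On that set $F_\lambda\to F$ and $Xu_\lambda\to Xu$ in $L_2$, since the commutators tend to zero. Multiply by $\Phi'(u_\lambda)\ge0$. For $s<h$ use
$$
\Phi'(u_\lambda)(u_\lambda-\sT_su_\lambda)\ge\Phi(u_\lambda)-\sT_s\Phi(u_\lambda).
$$
On the right use the product rule, and let $\lambda\to\infty$. The right-hand side tends to $X_i(\Phi'(u)G_i)-\Phi''(u)G_iX_iu+\Phi'(u)F$, and \eqref{ch} follows from \eqref{ell} and Young's inequality. For $s_+^2$, approximate $2\cdot1_{s>0}$ from below by continuous functions.
\end{proof}

We recall Lions' form of the Lax--Milgram lemma. Let $\mathcal T$ be a subspace of a Hilbert space $\mathcal H$, and let a bilinear form on $\mathcal H\times\mathcal T$ be continuous in its first variable and coercive on $\mathcal T$. Then every bounded functional on $\mathcal T$ is represented through the form by an element of $\mathcal H$, with the usual norm bound.

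For $\phi\in C_0^\infty$ we have $\phi\cD\phi\ge\frac12\cD(\phi^2)$, and hence $\langle\cL\phi,\phi\rangle\ge\frac12\|X\phi\|^2-N\|\phi\|^2$. So there is $\mu_0\ge1$ such that, for $\mu\ge\mu_0$ and $F,G_i\in L_2$, the equation $(\cL+\mu)W=X_iG_i+F$ has a solution in $\bR^n$ with
\begin{equation}\label{res}
\|XW\|+\sqrt\mu\,\|W\|\le N\sum_i\|G_i\|+N\mu^{-1/2}\|F\|.
\end{equation}
There is also a comparison principle. If $W,XW\in L_2$ and $(\cL+\mu)W\le0$, we integrate \eqref{ch} with $\Phi(s)=s_+^2$ over $\bR^n$ and get $\mu\|W_+\|^2\le N\|W_+\|^2$. After increasing $\mu_0$, this gives $W\le0$.

\begin{lemma}[Local estimates]\label{local}
There is $p_1=p_1(m,\alpha,S)>2$ with the following property. Let $h\in(0,1]$, and let $\cO_1\subset\cO_2\subset\cO$ be open sets with $\operatorname{dist}(\cO_1,\partial\cO_2)\ge4(1+\sup|Y|)h$. Let $w$ be nonnegative and satisfy \eqref{E} in $\cO_2$. Then
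\begin{gather}
\int_{\cO_1}|Xw|^2\le Nh^{-2}\int_{\cO_2}\left(w^2+|g|^2+|f|w\right),\label{cacc}\\
\|w\|_{L_{p_1}(\cO_1)}\le Nh^{-2}\sA,\qquad \sA:=\|w+|f|+|g|\|_{L_2(\cO_2)},\label{gain}
\end{gather}
where $N$ does not depend on $h$, $\cO_1$, or $\cO_2$. For fixed $h$, $\cO_1$, and $\cO_2$, the functions $w$ with $\sA\le1$ form a precompact subset of $L_1(\cO_1)$. Here the coefficients may vary, and the system may vary in a uniform family.
\end{lemma}

\begin{proof}
Take a cutoff function $\zeta$ which equals one on the $h$-neighborhood of $\cO_1$, is supported in its $2h$-neighborhood, and satisfies $|D\zeta|\le N/h$. Test \eqref{ch}, for $\Phi(s)=s_+^2$ and $h_1=h$, with $\zeta^2$. The functions $\cD_h^*(\zeta^2)$ and $X_0^*(\zeta^2)$ are bounded by $N/h$ and supported in $\cO_2$. Young's inequality gives \eqref{cacc}, even on the $h$-neighborhood of $\cO_1$.

Now let $\zeta$ equal one on $\cO_1$ and be supported in that neighborhood, and put $v=\zeta w\ge0$. We have $\cD v\le\cD_hv+h^{-\alpha}v$ and
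$$
\cD_hv=\zeta\cD_hw+c_\alpha\int_0^h(\zeta-\sT_s\zeta)\sT_sw\,\frac{ds}{s^{1+\alpha}}.
$$
The last term has norm at most $N\sA/h$. By the product rule and \eqref{cacc},
$$
\cL v\le X_iG_i+F\quad\text{in }\bR^n,\qquad\|v\|+\|F\|+\sum_i\|G_i\|\le Nh^{-2}\sA.
$$
Normalize so that the last sum of norms is at most one. For $\mu\ge\mu_0$, solve
$$
(\cL+\mu)W_1=X_iG_i+F,\qquad(\cL+\mu)W_2=\mu v.
$$
By comparison $0\le v\le W_1+W_2$. By \eqref{res},
$$
\|W_1\|\le N\mu^{-1/2},\quad\|W_2\|\le N,\quad\|XW_2\|+\|\cL W_2\|\le N\mu.
$$
Fix a cutoff function $\chi$ which equals one on $\cO$ and is supported where the $Z_I$ span. Proposition \ref{sub} gives $\|\chi W_2\|_{H^\epsilon}\le N\mu$. Since $n\le n_0$, we have $H^\epsilon\subset L_{p_0}$ for some $p_0=p_0(m,\alpha,S)>2$. Thus for $s\ge1$,
$$
|\{v>2s\}|\le N\mu^{-1}s^{-2}+N(\mu/s)^{p_0}.
$$
With $\mu=\mu_0s^{(p_0-2)/(p_0+1)}$, the right-hand side is at most $Ns^{-3p_0/(p_0+1)}$. This proves \eqref{gain} for any $p_1$ strictly between $2$ and $3p_0/(p_0+1)$.

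Finally, $v-\chi W_2\le\chi W_1$ and
$$
\int(v-\chi W_2)=\int\chi(v-W_2)=\mu^{-1}\int W_2\,\cL^*\chi=O(\mu^{-1}).
$$
Hence $\|v-\chi W_2\|_{L_1}\le N\mu^{-1/2}$. For fixed $\mu$ the functions $\chi W_2$ lie in a compact subset of $L_1$. So the functions $v$ form a totally bounded set.
\end{proof}

\begin{lemma}[Local boundedness]\label{DG}
There is $q_0=q_0(m,\alpha,S)$ such that, for $\cO'\Subset\cO$ and $K_1\ge0$, the following holds with some $\ep_1>0$. Let $u$ be a subsolution in $\cO$ with
$$
|f|+|g|\le K_1|u|+\psi,\quad\|\psi\|_{L_{q_0}(\cO)}\le1,\quad\|u_+\|_{L_2(\cO)}\le\ep_1.
$$
Assume that either
\begin{enumerate}
\item[(a)] $u\le1$ in $\cO^*$, or
\item[(b)] $Y=\partial_t$, $u\le0$ for $t<0$, and $\cO'=(0,T')\times\Omega'$.
\end{enumerate}
Then $u\le1/2$ in $\cO'$.
\end{lemma}

\begin{proof}
Let $\cO_j$ be the $2^{-j}\varrho$-neighborhood of $\cO'$, where $\varrho=\operatorname{dist}(\cO',\partial\cO)$. Put
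\begin{gather*}
k_j=\tfrac12-2^{-j-1},\qquad k_j'=\tfrac12(k_j+k_{j+1}),\\
y_j=\|(u-k_j)_+\|_{L_2(\cO_j)},\qquad\cA_j=\cO_j\cap\{u>k_j'\}.
\end{gather*}
Then $y_j\le y_0\le\ep_1\le1$ and $|\cA_j|\le N4^jy_j^2$. Choose a smooth convex $\Phi$ with $\Phi=0$ on $(-\infty,k_j']$, $\Phi'=1$ on $[k_{j+1},\infty)$, and $\Phi''\le N2^j$. The function $w=\Phi(u)$ lies between $(u-k_{j+1})_+$ and $(u-k_j')_+$. Take $h=2^{-j}/N$, admissible in Lemma \ref{local} for the pair $\cO_{j+1}\subset\cO_j$. By Lemma \ref{chain}, $w$ satisfies \eqref{E} in $\cO_j$ with the data $\tilde g=\Phi'(u)g$ and
$$
\tilde f=\Phi'(u)f+\frac1{2\nu}\Phi''(u)|g|^2+h^{-2}1_{\cA_j}\int_0^1(\sT_su-k_j)_+\,ds.
$$

In case (a), the $L_2(\cO_j)$-norm of the last term is at most $h^{-2}|\cA_j|^{1/2}$. In case (b) it is at most $h^{-2}y_j$, because $(t,x)\in\cO_j$ and $0\le s\le t$ imply $(t-s,x)\in\cO_j$. Moreover, $|u|\le1+(u-k_j)_+$ on $\cA_j$, and $|u|\le1$ where $\Phi''(u)\ne0$. By H\"older's inequality, for $q_0>4$,
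$$
\|w+|\tilde f|+|\tilde g|\|_{L_2(\cO_j)}\le N4^j\big(y_j+|\cA_j|^{1/2-2/q_0}\big)\le N^{j+1}y_j^{1-4/q_0}.
$$
Now \eqref{gain} gives
$$
y_{j+1}\le\|w\|_{L_{p_1}(\cO_{j+1})}|\cA_j|^{1/2-1/p_1}\le N^{j+1}y_j^{2-2/p_1-4/q_0}.
$$
Choose $q_0$ so that the last exponent exceeds one. Then $y_j\to0$ if $\ep_1$ is small.
\end{proof}

\section{H\"older estimates}\label{sec5}

From now on $q=\max\{2q_0,2Q\}$. The proof of the first lemma uses Krener's accessibility argument \cite{Kr}.

\begin{lemma}\label{prop}
There are $\theta\in(0,1/2)$ and a nonempty open set $B^-\subset B_1$ such that
$$
\sup_{B_{2\theta}}w\le\inf_{B^-}w
$$
for every $w\in L_\infty(B_1)$ satisfying $\hat Z_iw\le0$ in $B_1$, $i=0,\ldots,m+1$.
\end{lemma}

\begin{proof}
We choose indices $i_1,i_2,\ldots$ inductively so that
$$
\Pi_k(s)=\exp(-s_1e_{i_1})\cdots\exp(-s_ke_{i_k})
$$
embeds some open set of small positive parameters into $G$. If $k<n_0$, some $\hat Z_i$ is not tangent to the image at some point. Otherwise all brackets would be tangent to it, whereas they span. We take this $i$ as $i_{k+1}$. In the end $\Pi=\Pi_{n_0}$ is a local diffeomorphism at a point $s^*$ with small positive entries.

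The flow of $\hat Z_i$ is right multiplication by $\exp(se_i)$, and $w$ does not increase along it. Hence $w(\xi)\le w(\xi\cdot\Pi(s))$ for almost all $(\xi,s)$ near $(0,s^*)$. The map $(\xi,s)\mapsto(\xi,\xi\cdot\Pi(s))$ is a local diffeomorphism there, so its image contains a product $B_{2\theta}\times B^-$.
\end{proof}

Fix $R_1$ such that $B_4^*\Subset B_{R_1}$ for the system $\hat\sZ$.

\begin{lemma}[Growth lemma]\label{growth}
There are $\ep_0=\ep_0(m,\alpha,S,\nu)\in(0,1)$ and a neighborhood of $\hat\sZ$ in $C^\infty(\overline{B_{R_1}})$ such that the following holds for every system in this neighborhood. Let $0\le v\le1$ in $B_{R_1}$ and $Xv\in L_2(B_4)$, and let
$$
\cD v+X_0v\le X_i(a^{ij}X_jv+g_i)+b^iX_iv+(1-v)+f\quad\text{in }B_4,
$$
where $|b^i|\le1$ and $\||f|+|g|\|_{L_q(B_4)}\le\ep_0$. If $|\{v\le1/2\}\cap B^-|\ge|B^-|/2$, then $v\le1-\ep_0$ in $B_\theta$.
\end{lemma}

\begin{proof}
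Otherwise there is a sequence of counterexamples, with $\ep=\ep_k\to0$ in place of $\ep_0$ and with systems converging to $\hat\sZ$. We omit the index $k$ where possible. Put
$$
\Phi(s)=\log\frac{1+\ep}{1+\ep-s}\quad(0\le s\le1),\qquad W=\Phi(v),\qquad\Lambda=\Phi(1)\to\infty,
$$
and extend $\Phi$ to $\bR$ so that Lemma \ref{chain} applies. On $[0,1]$ we have $\Phi''=(\Phi')^2$, $\Phi'\le1/\ep$, and $(1-s)\Phi'(s)\le1$. Also $\Phi'(v)(v-\sT_sv)=e^{W-\sT_sW}-1$. So for every $h\in(0,1]$,
\begin{multline}\label{log}
\cD_hW+X_0W+c_\alpha\int_h^1e^{W-\sT_sW}\frac{ds}{s^{1+\alpha}}+\frac\nu2|XW|^2\\
\le X_i(a^{ij}X_jW+\tilde g_i)+b^iX_iW+\tilde f+h^{-\alpha}.
\end{multline}
Here $\tilde g=\Phi'(v)g$ and $\tilde f=1+\Phi'(v)|f|+|\tilde g|^2/(2\nu)$ are bounded in $L_{q_0}(B_4)$. We test \eqref{log} with $\zeta^2$, where $\zeta\in C_0^\infty(B_4)$ equals one on $B_3$. Since $0\le W\le\Lambda$, we get
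\begin{equation}\label{log2}
\int_{B_3}|XW|^2+\int_{B_3}\int_h^1e^{W-\sT_sW}\,ds\le N(\Lambda+h^{-\alpha}).
\end{equation}

Let $w_k=W/\Lambda\in[0,1]$. By \eqref{log} with $h=1$, $w_k$ is a subsolution whose data tend to zero in $L_{q_0}(B_4)$. By Lemma \ref{local}, a subsequence converges in $L_1(B_2)$, hence in $L_2(B_2)$, to a function $w$. We claim that in $B_1$
\begin{equation}\label{three}
\hat X_iw=0\quad(1\le i\le m),\qquad\hat X_0w\le0,\qquad\hat Yw\le0.
\end{equation}
The first relation holds because $\int_{B_3}|Xw_k|^2\le N/\Lambda$ by \eqref{log2}. For the second, drop the two nonnegative terms on the left of \eqref{log}, divide by $\Lambda$, and let $k\to\infty$. This gives $\hat\cD_hw+\hat X_0w\le0$ for every small $h$, and $\hat\cD_hw\to0$ in distributions as $h\to0$. For the third, \eqref{log2} and $e^y\ge y_+^2/2$ give
$$
\int_{B_3}\int_h^1(w_k-\sT_sw_k)_+^2\,ds\le N\Lambda^{-2}(\Lambda+h^{-\alpha})\to0
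$$
for each fixed $h$. So $w\le\hat\sT_sw$ in $B_1$ for almost every small $s>0$, and therefore $\hat Yw\le0$.

On half of $B^-$ we have $w_k\le(\log2)/\Lambda$, so $\inf_{B^-}w=0$. By \eqref{three} and Lemma \ref{prop}, $w=0$ in $B_{2\theta}$. Lemma \ref{DG}(a) now gives $w_k\le1/2$ in $B_\theta$ for large $k$. This means that $1+\ep-v\ge\sqrt{\ep(1+\ep)}\ge2\ep$ in $B_\theta$, a contradiction.
\end{proof}

Given $\cO'\Subset\cO$, we decrease $r_0$ so that $\cB_{r_0}(z)\subset\cO$ for $z\in\cO'$. For $u\in L_\infty(\cO^*)$ we set
\begin{equation}\label{omega}
\omega(z,r)=\osc_{\cB_r(z)}u\quad(r\le r_0),\qquad\omega(z,r)=2\|u\|_{L_\infty(\cO^*)}\quad(r>r_0).
\end{equation}

\begin{proposition}\label{holder}
There is $\beta=\beta(m,\alpha,S,\nu)\in(0,1)$ such that every solution $u\in L_\infty(\cO^*)$ in $\cO$ satisfies, for $\cO'\Subset\cO$,
$$
\|u\|_{C^\beta(\cO')}\le N\left(\|u\|_{L_\infty(\cO^*)}+\|f\|_{L_q(\cO)}+\|g\|_{L_q(\cO)}\right).
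$$
\end{proposition}

\begin{proof}
Normalize the sum in parentheses to one, fix $z\in\cO'$, and write $\omega(r)=\omega(z,r)$. Let $R\ge\max\{R_1,5\kappa\}$, to be chosen below. Let $r\le r_1$, where $r_1$ is so small that $Rr_1\le r_0$, $Kr_1\le1$, and Lemma \ref{growth} applies to $\sZ^{z,r}$. Put $u_r=u\circ E_{z,r}$ and $M=\sup_{B_R}u_r$.

We use \eqref{resc} in $B_4$ with $h=1$. Since $E_z$ is a submersion and $q\ge2Q$, the $L_q(B_4)$-norms of $rg(y)$ and $r^2f(y)$ are at most $Nr^{1-Q/q}\le Nr^{1/2}$. By \eqref{tail}, $(u(y_s)-M)_+$ vanishes if $\rho:=5\kappa s^{\alpha/2}\le R$, and is at most $\omega(r\rho)$ otherwise. Hence
$$
\cR_1\le M-u_r+N(\alpha,\kappa)\int_R^\infty\omega(r\rho)\rho^{-3}\,d\rho\quad\text{in }B_4.
$$

Suppose that $\omega(Rr)>0$, and put $v=1-(M-u_r)/\omega(Rr)$. Replacing $u$ by $-u$ replaces $v$ by $1-v$, so we may assume that $v\le1/2$ on half of $B^-$. If the data of $v$ are small enough for Lemma \ref{growth}, then $\omega(\theta r)\le(1-\ep_0)\omega(Rr)$. If they are not, then $\omega(Rr)$ is at most $\ep_0^{-1}$ times the norm of the data just estimated. In all cases,
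\begin{equation}\label{rec}
\omega(\theta r)\le(1-\ep_0)\omega(Rr)+N_1\int_R^\infty\omega(r\rho)\rho^{-3}\,d\rho+Nr^{1/2},
\end{equation}
where $N_1=N_1(m,\alpha,S,\nu)$.

Choose $R$ with $N_1R^{-2}\le\ep_0/2$, and then $\sigma\in(0,1/2]$ with $(1-\ep_0/2)R^\sigma\le(1-\ep_0/4)\theta^\sigma$. For large $A$, the bound $\omega(\rho)\le A\rho^\sigma$ holds for $\rho\ge\theta r_1$. If it holds for all $\rho\ge Rr$, then \eqref{rec} gives
$$
\omega(\theta r)\le(1-\ep_0/4)A(\theta r)^\sigma+Nr^{1/2}\le A(\theta r)^\sigma.
$$
By induction it holds for all $\rho>0$. In view of Lemma \ref{balls}(1), we can take $\beta=\sigma/S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Choose $\tau_0>0$ with $[-\tau_0,T]\times\overline\Omega\subset\cV$, and choose $T'<T''<T$ and $\Omega'\Subset\Omega''\Subset\Omega$. Put $\tilde u=u-\|u_0\|_{L_\infty}1_{t>0}$. The function $1_{t>0}$ is annihilated by $X_0,\ldots,X_m$, and $\cD_\infty1_{t>0}=t^{-\alpha}1_{t>0}/\Gamma(1-\alpha)$. So by \eqref{red}, $\tilde u$ is a subsolution in $(-\tau_0,T)\times\Omega$ with the data $g_i+a^iu$ and $f+cu-\tilde u/\Gamma(1-\alpha)$.

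Divide $\tilde u$ by a large multiple of the sum of norms in the theorem, and apply Lemma \ref{DG}(b). This bounds $u$ from above in $(0,T'')\times\Omega''$, and the same argument applies to $-u$. Now apply Proposition \ref{holder} to \eqref{red} in $(\tau/2,T'')\times\Omega''$, where $u_0t^{-\alpha}$ is bounded. If $u_0=0$, apply it in $(-\tau_0,T'')\times\Omega''$ instead.
\end{proof}

\section{Level set arguments}\label{sec6}

We return to the system with $Y=\partial_t$ on $\cV$. Let $i_*=m+1$ if $\varphi=t$ and $i_*=1$ if $\varphi=x_1$, and write $\xi_*=\xi_{i_*}$. Then $Z_i\varphi=\delta_{ii_*}$, so all longer brackets annihilate $\varphi$. It follows that
\begin{equation}\label{exact}
\varphi(E_{z,r}\xi)=\varphi(z)+r^{\sw_{i_*}}\xi_*,\qquad Z_i^{z,r}\xi_*=\delta_{ii_*}.
\end{equation}

For a matrix $a$ satisfying \eqref{ell}, let $a^\sharp$ be the matrix such that
$$
a^\sharp\big((a\zeta)_1,\zeta_2,\ldots,\zeta_m\big)=\big(\zeta_1,(a\zeta)_2,\ldots,(a\zeta)_m\big),\qquad\zeta\in\bR^m.
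$$
Both vectors have length comparable to $|\zeta|$, and their inner product is $a\zeta\cdot\zeta$. So $a^\sharp$ satisfies \eqref{ell} with a constant depending only on $m$ and $\nu$, and $(a^\sharp)^\sharp=a$. For a measurable elliptic matrix function $A$ of one variable and $\vp\in\bR^m$, we define $U$ and $\ell_{A,\vp}$ by
\begin{align*}
&U=Xu,&&\ell_{A,\vp}(\xi)=\sum_{i=1}^m\vp_i\xi_i&&\text{if }\varphi=t,\\
&U=(a^{1j}X_ju,X_2u,\ldots,X_mu),&&\ell_{A,\vp}(\xi)=\int_0^{\xi_1}(A^\sharp\vp)_1\,ds+\sum_{i=2}^m\vp_i\xi_i&&\text{if }\varphi=x_1.
\end{align*}
Then $|U|$ is comparable to $|Xu|$, and $\osc_{B_\rho}\ell_{A,\vp}$ is comparable to $\rho|\vp|$.

\begin{lemma}[Liouville theorem]\label{liou}
Let $u$ be continuous on $G$, with $\hat Xu\in L_{2,\rm loc}$ and $\sup_{B_\rho}|u|=O(\rho)$ as $\rho\to\infty$. If
\begin{equation}\label{entire}
\hat\cD_\infty u+\hat X_0u=\hat X_i\big(A^{ij}(\xi_*)\hat X_ju\big)\quad\text{in }G,
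\end{equation}
then $u=u(0)+\ell_{A,\vp}$ for some $\vp\in\bR^m$.
\end{lemma}

\begin{proof}
Say that $u$ has growth $\sigma\in[0,1]$ if $\sup_{B_\rho}|u|=O(\rho^\sigma)$. In that case $(\hat\cD_\infty-\hat\cD)(u\circ\delta_\rho)=O(\rho^\sigma)$ on $B_3$, because $\hat\sT_s(u\circ\delta_\rho)=O(\rho^\sigma s^{\alpha/2})$ there for $s\ge1$. Proposition \ref{holder} gives $\|u\circ\delta_\rho\|_{C^\beta(B_2)}=O(\rho^\sigma)$. For $\eta\in G$ put $\Delta_\eta u(\xi)=u(\eta\cdot\xi)-u(\xi)$. Since $|\delta_{1/\rho}\eta|=O(1/\rho)$, we obtain
$$
\sup_{B_\rho}|\Delta_\eta u|=O(\rho^{\sigma-\beta}).
$$
In particular, solutions of growth $\sigma<\beta$ are constant.

We argue by induction in steps of $\beta$. Let $u$ have growth $\sigma\in[\beta,1]$, and assume the lemma for growth $\sigma-\beta$. As $\sigma-\beta<1$, solutions of that growth are constant. Left translations by the subgroup $G_0=\{\eta_*=0\}$ preserve \eqref{entire}. Hence $\Delta_\eta u$ is a constant $\chi(\eta)$ for $\eta\in G_0$. The function $\chi$ is a continuous homomorphism $G_0\to\bR$, so it is linear in $\eta$. By the growth bound it involves only coordinates of weight one, which are among $\xi_1,\ldots,\xi_m$. The same formula defines a homomorphism on $G$, and $u-\chi$ is $G_0$-invariant. Thus $u=\chi(\xi)+\phi(\xi_*)$ for some function $\phi$.

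If $\varphi=x_1$, then $\hat\cD_\infty u=\hat X_0u=0$, and $A\hat Xu$ depends only on $\xi_1$. Equation \eqref{entire} says that $A^{1j}\hat X_ju$ is constant, which is the assertion.

If $\varphi=t$, then $\chi$ solves \eqref{entire}, and so does $\phi(\xi_*)$. For a function of $\xi_*$ alone the equation reads $\hat\cD_\infty\phi=0$, so all translates of $\phi$ are solutions. As before, all increments of $\phi$ are constant, so $\phi$ is affine. Since $\xi_*$ has weight $2/\alpha>1$, $\phi$ is constant.
\end{proof}

In the rest of this section $\cO'\Subset\cO\subset\cV$, and $u\in L_\infty(\cO^*)$ is a solution in $\cO$ with $\psi:=|f|+|g|\in L_q(\cO)$. We use Lemmas \ref{lift} and \ref{balls} on $\overline\cV$, and the notation \eqref{omega} with $r_0\le\min\{R_0,1/K\}$.

\begin{proposition}\label{approx}
There is $N_0=N_0(m,\nu)$ with the following property. For every $\ep>0$ there is $\gamma\in(0,1)$, depending only on $\ep$, $\alpha$, $\nu$, $S$, and the system on $\cV$, such that Assumption \ref{bmo} $(\gamma)$ implies the following. If $z\in\cO'$, $r\le\gamma r_0$, $\sA>0$, and
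$$
\sup_{\rho\ge r}\frac{\omega(z,\rho)}\rho+\gamma^{-1}\sup_{r\le\rho\le r_0}(\psi^q)_{\cB_\rho(z)}^{1/q}\le\sA,
$$
then there is $\vp\in\bR^m$ such that
$$
(|U-\vp|)_{\cB_r(z)}\le\ep\sA,\qquad\omega(z,r)\le(N_0|\vp|+\ep\sA)r.
$$
\end{proposition}

\begin{proof}
Suppose that there are counterexamples with $\gamma_k\to0$ and $\sA=1$. The solution, the coefficients, the data, the sets $\cO'$ and $\cO$, and $r_0$, $z$, $r$ may all depend on $k$. Note that $r\to0$.

\emph{Step 1: compactness.} Put
$$
u_k=\frac{u\circ E_{z,r}-u(z)}r,\qquad U_k=U\circ E_{z,r},\qquad a_k=a\circ E_{z,r}.
$$
Let a superscript $k$ refer to the system $\sZ^{z,r}$, which converges to $\hat\sZ$. Fix $R,h\ge1$. For large $k$ we have $|u_k|\le R$ in $B_R$, and by \eqref{resc},
\begin{equation}\label{eqk}
\cD_h^ku_k+X_0^ku_k=X_i^k(a_k^{ij}X_j^ku_k+g_{k,i})+b_k^iX_i^ku_k+f_k+\cR_h/r\quad\text{in }B_R.
\end{equation}
Here $|b_k^i|\le\gamma_k$, and $f_k,g_k\to0$ in $L_q(B_R)$ by Lemma \ref{balls}. By \eqref{tail} and the bound on $\omega$,
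\begin{equation}\label{tailk}
|\cR_h|/r\le\kappa\int_h^\infty(R+s^{\alpha/2})\frac{ds}{s^{1+\alpha}}\le NRh^{-\alpha/2}.
\end{equation}
We apply Proposition \ref{holder} to $u_k$, and \eqref{cacc} to $u_k+R$. Along a subsequence, $u_k\to u_\infty$ locally uniformly on $G$, while $X^ku_k\to\hat Xu_\infty$ and $U_k\to U_\infty$ weakly in $L_{2,\rm loc}$. Moreover $u_\infty(0)=0$, and $|u_\infty|\le R$ in $B_R$ for every $R\ge1$.

We use Assumption \ref{bmo} on the ball of radius $\rho_kr$, where $\rho_k=\gamma_k^{-1/(2Q)}\to\infty$. By \eqref{exact} and Lemma \ref{balls}, there are matrices $\bar a_k(\xi_*)$ satisfying \eqref{ell} with
$$
\int_{B_{\rho_k}}|a_k-\bar a_k|\le N\rho_k^Q\gamma_k\to0.
$$
Since these matrices are bounded, $a_k-\bar a_k\to0$ in $L_{2,\rm loc}$.

\emph{Step 2: the limit equation.} Let $\beta_k(\xi_*)$ be any bounded sequence of functions tending to zero weakly-$*$. We claim that $\beta_kU_k\to0$ in distributions. For $1\le j\le m$ with $j\ne i_*$, \eqref{exact} gives $\beta_kX_j^ku_k=X_j^k(\beta_ku_k)$. This tends to zero because $u_k$ converges locally uniformly.

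It remains to treat the first component when $\varphi=x_1$. Put $\chi_k=\int_0^{\xi_1}\beta_k$, which tends to zero locally uniformly. We test \eqref{eqk}, for $h=1$, with the Lipschitz function $\chi_k\phi$, where $\phi\in C_0^\infty(G)$. By \eqref{exact}, multiplication by $\chi_k$ commutes with $\cD^k$ and with $X_i^k$ for $i\ne1$, whereas $X_1^k\chi_k=\beta_k$. Thus every term contains the factor $\chi_k$, except for $\int\beta_k(U_{k,1}+g_{k,1})\phi$. The claim follows.

If $\varphi=t$, let $A$ be a weak-$*$ limit of $\bar a_k$. The claim gives $a_kX^ku_k\to A\hat Xu_\infty$ weakly. If $\varphi=x_1$, let $A^\sharp$ be a weak-$*$ limit of $\bar a_k^\sharp$. The claim gives $a_k^\sharp U_k\to A^\sharp U_\infty$ weakly. By the definition of $\sharp$, this again means that $a_kX^ku_k\to A\hat Xu_\infty$. In both cases $A$ satisfies \eqref{ell} with a constant depending only on $m$ and $\nu$.

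We let $k\to\infty$ in \eqref{eqk}, and then $h\to\infty$ using \eqref{tailk}. This shows that $u_\infty$ solves \eqref{entire}. By Lemma \ref{liou}, $u_\infty=\ell_{A,\vp}$ for some $\vp$.

\emph{Step 3: strong convergence.} The functions $\ell_k=\ell_{\bar a_k,\vp}$ are uniformly Lipschitz and converge to $u_\infty$ locally uniformly. The vector $\bar a_k\hat X\ell_k$ depends only on $\xi_*$, and its first component is constant if $\varphi=x_1$. So \eqref{exact} gives $X_i^k(\bar a_k^{ij}\hat X_j\ell_k)=0$. Hence $v_k=u_k-\ell_k$ is a solution in $B_R$ whose $f$-term is bounded in $L_2(B_R)$, and whose $g$-term is
$$
g_k+a_kX^k\ell_k-\bar a_k\hat X\ell_k\to0\quad\text{in }L_2(B_R).
$$
Since $v_k\to0$ locally uniformly, \eqref{cacc} applied to $v_k+\sup_{B_R}|v_k|$ shows that $X^kv_k\to0$ in $L_{2,\rm loc}$. Therefore $U_k\to\vp$ in $L_{2,\rm loc}$. By Lemma \ref{balls},
$$
(|U-\vp|)_{\cB_r(z)}\le N(|U_k-\vp|)_{B_{\kappa^2}}\to0.
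$$
Also $\omega(z,r)/r\to\osc_{B_1}\ell_{A,\vp}\le N_0|\vp|$, where $N_0$ depends only on $m$ and $\nu$. This is a contradiction.
\end{proof}

\begin{corollary}\label{cor}
For every $\ep\in(0,1)$ there is $\gamma\in(0,1)$, with the same dependence as in Proposition \ref{approx}, such that Assumption \ref{bmo} $(\gamma)$ implies the following. Let $z\in\cO'$ and $r\le\gamma r_0$, and let $\lambda>0$ satisfy $\lambda\ge\|u\|_{L_\infty(\cO^*)}/(\gamma r_0)$. If
$$
\Psi(z,\rho):=(|U|)_{\cB_\rho(z)}+\gamma^{-1}(\psi^q)_{\cB_\rho(z)}^{1/q}\le\lambda\quad\text{for all }\rho\in[r,r_0],
$$
then
$$
\int_{\cB_r(z)\cap\{|U|>4\lambda\}}|U|\le2\ep\lambda|\cB_r(z)|.
$$
\end{corollary}

\begin{proof}
The number $M=\sup_{\rho\ge r}\omega(z,\rho)/\rho$ is finite. We apply Proposition \ref{approx}, with a small $\ep'$ and $\sA=M+\lambda$, at every radius $\rho\in[r,\gamma r_0]$. The resulting vectors satisfy $|\vp|\le\lambda+\ep'\sA$, so
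$$
\omega(z,\rho)/\rho\le N_0\lambda+(N_0+1)\ep'(M+\lambda).
$$
For $\rho>\gamma r_0$ we have $\omega(z,\rho)/\rho\le2\lambda$. If $(N_0+1)\ep'\le1/2$, it follows that $\sA\le(2N_0+6)\lambda$. We take $\ep'=\ep/(2N_0+6)$. At the radius $r$ we then have $(|U-\vp|)_{\cB_r(z)}\le\ep\lambda$ and $|\vp|\le2\lambda$. It remains to note that $|U|\le2|U-\vp|$ where $|U|>4\lambda$.
\end{proof}

\begin{proposition}\label{Lp}
Let $p>q$. There is $\gamma_0>0$, with the dependence stated in Theorem \ref{thmB}, such that under Assumption \ref{bmo} $(\gamma_0)$ we have, for every $\cO''\Subset\cO$,
$$
\|Xu\|_{L_p(\cO'')}\le N\left(\|u\|_{L_\infty(\cO^*)}+\|f\|_{L_p(\cO)}+\|g\|_{L_p(\cO)}\right).
$$
\end{proposition}

\begin{proof}
After shrinking $\cO$, using \eqref{cacc}, and normalizing, we may assume that
$$
\|u\|_{L_\infty(\cO^*)}+\|U\|_{L_1(\cO)}+\|\psi\|_{L_p(\cO)}\le1.
$$
Let $\cO_s$ be the Euclidean $s$-neighborhood of $\cO''$, and take $\cO'=\cO_{s_0}\Subset\cO$. Let $\ep\in(0,1)$, to be chosen below, and let $\gamma_0=\gamma$ be given by Corollary \ref{cor}.

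Fix $0<s<s'\le s_0$. Put $\rho_*=\min\{\gamma r_0/(2\kappa),(s'-s)/N\}$, with $N$ so large that $\cB_{\rho_*}(z)\subset\cO_{s'}$ for $z\in\cO_s$. By Lemma \ref{balls}(1), for a suitable
$$
\lambda_0=N\gamma^{-1}\rho_*^{-S(d+1)}\ge(\gamma r_0)^{-1}
$$
we have $\Psi(z,\rho)\le\lambda_0$ whenever $z\in\cO'$ and $\rho_*\le\rho\le r_0$.

Let $\lambda\ge\lambda_0$. By Lemma \ref{balls}, the Vitali covering lemma and the Lebesgue differentiation theorem hold for the balls $\cB_r$. So for almost every $z\in\cO_s$ with $|U(z)|>4\lambda$, there are radii $\rho\le r_0$ with $\Psi(z,\rho)>\lambda$. Choose such a radius $r_z$ which exceeds half of their supremum. Then $r_z<\rho_*$, and $\Psi(z,\rho)\le\lambda$ for $2r_z\le\rho\le r_0$. Select disjoint balls $\cB^j=\cB_{r_j}(z_j)\subset\cO_{s'}$ from this family so that the balls $\cB_{2\kappa r_j}(z_j)$ cover all these points $z$. Corollary \ref{cor} applies to each enlarged ball, and by doubling,
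$$
\int_{\cO_s\cap\{|U|>4\lambda\}}|U|\le N\ep\lambda\sum_j|\cB^j|.
$$
Put $\tilde\psi=\psi/\gamma$. One of the two terms of $\Psi(z_j,r_j)$ exceeds $\lambda/2$, so
$$
\lambda|\cB^j|\le4\int_{\cB^j\cap\{|U|>\lambda/4\}}|U|+N\lambda^{1-q}\int_{\cB^j\cap\{\tilde\psi>\lambda/4\}}\tilde\psi^q.
$$
Summing over $j$, we obtain for $\lambda\ge\lambda_0$
$$
\int_{\cO_s\cap\{|U|>4\lambda\}}|U|\le N\ep\int_{\cO_{s'}\cap\{|U|>\lambda/4\}}|U|+N\lambda^{1-q}\int_{\cO\cap\{\tilde\psi>\lambda/4\}}\tilde\psi^q.
$$
For $\lambda<\lambda_0$ the left-hand side is at most one.

Multiply by $\lambda^{p-2}$ and integrate over $0<\lambda<L/4$. Since $p>q$, the bounded function $I(s)=\int_{\cO_s}|U|\min\{|U|,L\}^{p-1}$ satisfies
$$
I(s)\le N_2\ep I(s')+N\lambda_0^{p-1}+N\gamma^{-p}.
$$
The constant $N_2$ depends only on $p$, $\kappa$, and the doubling constant. Take $\ep\le1/(2N_2)$. Then $I(s)\le\frac12I(s')+N(s'-s)^{-k_1}$ with $k_1=S(d+1)(p-1)$. We iterate this along a sequence increasing from $s_0/2$ to $s_0$, whose gaps decrease geometrically with a ratio greater than $2^{-1/k_1}$. This gives $I(s_0/2)\le N$ with $N$ independent of $L$. Finally let $L\to\infty$.
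\end{proof}

\section{$L_p$-estimates}\label{sec7}

In the next lemma the spatial domain is either $\mathbb T^d$, or $\bR^d$ with the fields $X_i$ compactly supported. Condition \eqref{H} is not used. The \emph{adjoint problem} is the formal adjoint of \eqref{main}, with right-hand side $X_ig_i'+f'$ and zero condition at $t=T$. After the change $t\to T-t$ it again has the form \eqref{main}, with the drift $-X_0$, the matrix $(a^{ji})$, and bounded lower-order coefficients. Changing the signs of some of the $Z_i$ affects neither \eqref{H} nor the balls $\cB_r$. So the adjoint problem inherits all our assumptions.

\begin{lemma}\label{L2}
Let $u_0=0$.
\begin{enumerate}
\item Let $p\in(1,\infty)$ and $1/p+1/p'=1$. If $u\in\cW_p$ solves \eqref{main} with $f,g\in L_p$, and $v\in\cW_{p'}$ solves the adjoint problem with $f',g'\in L_{p'}$, then
\begin{equation}\label{dual}
\int\left(fv+g_iX_i^*v\right)dz=\int\left(f'u+g_i'X_i^*u\right)dz.
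\end{equation}
\item For $f,g\in L_2$ there is a unique weak solution $u\in\cW_2$, and $\|u\|_{\cW_2}\le N\|f\|_{L_2}+N\|g\|_{L_2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Extend $u$ by zero for $t<0$, and take the kernel $\jmath$ of $J_\lambda$ supported in $\{t>0\}$. Then $J_\lambda u$ is smooth up to $t=T$ and vanishes near $t=0$, so it is an admissible test function for the adjoint problem. The operator $J_\lambda$ commutes with $\partial_tI^{1-\alpha}$. By Friedrichs' lemma, $[X_i,J_\lambda]\to0$ strongly on $L_p$ for $i=0,\ldots,m$. Hence $J_\lambda u\to u$ in $\cW_p$, and $J_\lambda u$ solves \eqref{main} with data converging to $(f,g)$ in $L_p$. Testing the equation of $v$ with $J_\lambda u$ and passing to the limit gives \eqref{dual}.

(2) The operator $e^{-\mu t}\partial_tI^{1-\alpha}e^{\mu t}$ has the symbol $(\mu+i\tau)^\alpha$, and
$$
\operatorname{Re}\,(\mu+i\tau)^\alpha=c_\alpha\int_0^\infty(1-e^{-\mu s}\cos\tau s)\frac{ds}{s^{1+\alpha}}\ge\mu^\alpha.
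$$
The fields $X_0,\ldots,X_m$ commute with $e^{-\mu t}$. So for large $\mu$ the bilinear form in \eqref{weak}, with $\phi$ replaced by $e^{-2\mu t}\phi$, is coercive on test functions in the norm of $\cW_2$. Lions' lemma gives a solution and the estimate. The adjoint problem is solvable for the same reason, so uniqueness follows from \eqref{dual}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
First let $p>q$, and take $\tau_0$, $T''$, and $\Omega''$ as in the proof of Theorem \ref{thmA}. That theorem bounds $u$ in $(-\infty,T'')\times\Omega''$. We include the terms of \eqref{red} which contain no derivative of $u$ in $f$ and $g$. The estimate then follows from Proposition \ref{Lp} with $\cO=(-\tau_0,T'')\times\Omega''$.

Now let $2\le p\le q$, and take the $\gamma_0$ that belongs to the exponent $2q$. Cut off the fields $X_i$ outside a neighborhood of $\overline\cV$. Let $u_1$ be the solution in $(0,T)\times\bR^d$ given by Lemma \ref{L2}, with $f$ and $g$ extended by zero. Consider the linear map taking $(f,g)$ on $\Omega_T$ to the restriction of $(u_1,Xu_1)$ to $(0,T')\times\Omega'$. It is bounded in $L_2$ by Lemma \ref{L2}, and in $L_{2q}$ by the case already proved. By interpolation it is bounded in $L_p$. The difference $u-u_1$ solves the homogeneous equation in $\Omega_T$, so it is estimated by the case of the exponent $2q$.
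\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Let $p\ge2$. Extend $f$ and $g$ by zero to a slightly longer time interval, and solve in $\cW_2$ by Lemma \ref{L2}. Theorem \ref{thmB}, applied to the periodic extension, gives the estimate in $\cW_p((0,T)\times\mathbb T^d)$. The same argument applies to the adjoint problem.

Let $p<2$, and suppose first that $f,g\in L_2$. Let $u\in\cW_2$ be the solution. For $f',g'\in L_{p'}$, solve the adjoint problem in $\cW_{p'}$. Then \eqref{dual} gives
$$
\Big|\int\left(f'u+g_i'X_i^*u\right)dz\Big|\le N\left(\|f\|_{L_p}+\|g\|_{L_p}\right)\left(\|f'\|_{L_{p'}}+\|g'\|_{L_{p'}}\right),
$$
which is the desired estimate. General data are handled by approximation. For every $p$, uniqueness follows from \eqref{dual} and the solvability of the adjoint problem in $\cW_{p'}$.
\end{proof}

\appendix

\section{A subelliptic estimate}

We use the notation of Section \ref{sec4} and, from that section, only the commutator bounds \eqref{comm}. Put $\sN(u)=\|u\|+\|Xu\|+\|\cL u\|$.

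\begin{proposition}\label{sub}
There is $\epsilon=\epsilon(\alpha,S)>0$ with the following property. If $\chi\in C_0^\infty(\bR^n)$ and the $Z_I$ span $\bR^n$ on the support of $\chi$, then
$$
\|\chi u\|_{H^\epsilon(\bR^n)}\le N\sN(u)
$$
for every real $u$ with $\sN(u)<\infty$.
\end{proposition}

\begin{proof}
The operator $Y+\frac12\operatorname{div}Y$ generates a unitary group. We write it as $i\mathsf Y$ with $\mathsf Y$ self-adjoint. Since $e^{-is\mathsf Y}$ is $\sT_s$ multiplied by the square root of a Jacobian, the norm of $\sT_s-e^{-is\mathsf Y}$ on $L_2$ is $O(|s|)$. Hence $\cD-\mathsf m(\mathsf Y)$ is bounded on $L_2$, where
$$
\mathsf m(\tau)=c_\alpha\int_0^1(1-e^{-is\tau})\frac{ds}{s^{1+\alpha}},\qquad|\mathsf m(\tau)|\le N|\tau|^\alpha\le N(1+\operatorname{Re}\mathsf m(\tau)).
$$
Put $\|\phi\|_*=\|\phi\|+\|X\phi\|+\||\mathsf Y|^{\alpha/2}\phi\|$. For real $\phi,\psi\in H^\infty(\bR^n)$ and $|s|\le1$, we have
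\begin{align}
\|\phi\|_*^2&\le N\sN(\phi)\|\phi\|,\label{a1}\\
|\langle X_0\phi,\psi\rangle|&\le N\sN(\phi)\|\psi\|_*,\label{a2}\\
\|\phi\circ e^{sW}-\phi\|&\le N|s|^{\alpha/2}\|\phi\|_*\quad\text{for }W\in\{X_1,\ldots,X_m,Y\}.\label{a3}
\end{align}
Indeed, \eqref{a1} follows by computing $\langle\cL\phi,\phi\rangle$. Then \eqref{a2} follows from $X_0=\cL-\cD+\sum X_i^2$ and the upper bound on $|\mathsf m|$. For $W=Y$, \eqref{a3} follows from $|1-e^{-is\tau}|\le2|s\tau|^{\alpha/2}$, and for $W=X_i$ it follows by integration along the flow.

Since $[X_i^2,P]=2[X_i,P]X_i+[X_i,[X_i,P]]$, the bounds \eqref{comm} give
\begin{equation}\label{a4}
\sN(Pu)\le N\sN(u)
\end{equation}
for $P$ in a bounded family of operators of order zero. Let $\sN(u)\le1$ and $v=J_\lambda u$, so that $\sN(v)\le N$ and $\|D^kv\|\le N\lambda^k$. Call a vector field $V$ \emph{good} if there are $\epsilon\in(0,1]$ and $N$ such that
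$$
\|Vv\|\le N\lambda^{1-\epsilon}\quad\text{for all such }u\text{ and all }\lambda\ge1.
$$
Only large $\lambda$ need to be considered. We show that all brackets of the $Z_i$ are good.

\emph{Step 1: the generators.} The fields $X_1,\ldots,X_m$ are good by \eqref{a4}. By \eqref{a1}, \eqref{a2}, and \eqref{a4}, we have $\|X_0v\|^2\le N\|X_0v\|_*\le N\lambda$. By Taylor's formula and \eqref{a3}, $\|Yv\|\le N(s^{\alpha/2-1}+s\lambda^2)$. The choice $s=\lambda^{-1-\alpha/4}$ gives $\|Yv\|\le N\lambda^{1-\alpha/4}$.

\emph{Step 2: brackets with $W\in\{X_1,\ldots,X_m,Y\}$.} Let $V$ be good with exponent $\epsilon$. For small $s,\tau>0$ put
$$
\Xi=e^{-\tau V}\circ e^{-sW}\circ e^{\tau V}\circ e^{sW}.
$$
This map is the identity when $s\tau=0$, and $\Xi=\operatorname{id}+s\tau[W,V]+O(s\tau(s+\tau))$ in $C^1$. Taylor's formula gives
$$
\|v\circ\Xi-v-s\tau[W,V]v\|\le Ns\tau(s+\tau)\lambda+N(s\tau\lambda)^2.
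$$
On the other hand, we can write $v\circ\Xi-v$ as a telescoping sum of four terms. By \eqref{a3} and the goodness of $V$,
$$
\|v\circ\Xi-v\|\le Ns^{\alpha/2}+N\tau\lambda^{1-\epsilon}.
$$
Take $s=\lambda^{-\epsilon/2}$ and $\tau=s^{\alpha/4-1}\lambda^{-1}$. Then $\tau\le s$ and $s\tau\lambda=s^{\alpha/4}$. Dividing by $s\tau\lambda$, we obtain
$$
\lambda^{-1}\|[W,V]v\|\le Ns^{\alpha/4}=N\lambda^{-\epsilon\alpha/8}.
$$

\emph{Step 3: brackets with $X_0$.} Let $V$ be good with exponent $\epsilon$, and put
$$
V'=[X_0,V],\quad\phi=\lambda^{-1}Vv,\quad\psi=\lambda^{-1}V'v,\quad\phi'=\lambda^{-1}V^*\psi.
$$
By \eqref{a4}, the quantities $\sN(\phi)$, $\sN(\psi)$, and $\sN(\phi')$ are bounded. We have $\|\phi\|\le N\lambda^{-\epsilon}$, and hence $\|D\phi\|^2\le N\|\phi\|\,\|D^2\phi\|\le N\lambda^{2-\epsilon}$. Since $\|\phi'+\lambda^{-1}V'\phi\|\le N/\lambda$, it follows that $\|\phi'\|\le N\lambda^{-\epsilon/2}$. By \eqref{a1}, $\|\phi\|_*+\|\phi'\|_*\le N\lambda^{-\epsilon/4}$. Now
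$$
\|\psi\|^2=\langle X_0\phi,\psi\rangle-\langle X_0v,\phi'\rangle\le|\langle X_0\psi,\phi\rangle|+N\|\phi\|+|\langle X_0v,\phi'\rangle|.
$$
So \eqref{a2} gives $\|\psi\|^2\le N\lambda^{-\epsilon/4}$, and $V'$ is good.

By the Jacobi identity, each $Z_I$ is a linear combination of nested brackets $[Z_{i_1},[Z_{i_2},\ldots]]$ of length at most $S$. So all the $Z_I$ are good with a common exponent $2\epsilon$, which depends only on $\alpha$ and $S$. Since they span on the support of $\chi$, we get $\|\chi DJ_\lambda u\|\le N\lambda^{1-2\epsilon}$. The commutator $[DJ_\lambda,\chi]$ is uniformly bounded on $L_2$, so $\|DJ_\lambda(\chi u)\|\le N\lambda^{1-2\epsilon}$. The Fourier transform of $\jmath$ does not vanish near the origin. Hence the part of $\chi u$ with frequencies comparable to $\lambda$ has norm at most $N\lambda^{-2\epsilon}$. Summing over dyadic $\lambda$ proves the proposition.
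\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} E. Acerbi and G. Mingione. Gradient estimates for a class of parabolic systems. \emph{Duke Math. J.} 136 (2007), 285--320.

\bibitem{ACV} M. Allen, L. Caffarelli, and A. Vasseur. A parabolic problem with a fractional time derivative. \emph{Arch. Ration. Mech. Anal.} 221 (2016), 603--630.

\bibitem{An} F. Anceschi, H. Dietert, J. Guerand, A. Loher, C. Mouhot, and A. Rebucci. Poincar\'e inequality and quantitative De Giorgi method for hypoelliptic operators. arXiv:2401.12194.

\bibitem{BZ} M. Bramanti and M. Zhu. $L^p$ and Schauder estimates for nonvariational operators structured on H\"ormander vector fields with drift. \emph{Anal. PDE} 6 (2013), 1793--1855.

\bibitem{CP} L. Caffarelli and I. Peral. On $W^{1,p}$ estimates for elliptic equations in divergence form. \emph{Comm. Pure Appl. Math.} 51 (1998), 1--21.

\bibitem{CR} J.-H. Choi and J. Ryu. A frequency localized maximum principle and its applications to time fractional equations with rough coefficients. arXiv:2610.24476.

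\bibitem{CMS} G. Citti, M. Manfredini, and Y. Sire. H\"older regularity for weak solutions of H\"ormander type operators. arXiv:2212.12946.

\bibitem{DH} H. Dietert and J. Hirsch. Regularity for rough hypoelliptic equations. arXiv:2209.08077.

\bibitem{DK1} H. Dong and D. Kim. $L_p$-estimates for time fractional parabolic equations with coefficients measurable in time. \emph{Adv. Math.} 345 (2019), 289--345.

\bibitem{DK2} H. Dong and D. Kim. $L_p$-estimates for time fractional parabolic equations in divergence form with measurable coefficients. \emph{J. Funct. Anal.} 278 (2020), 108338.

\bibitem{DK3} H. Dong and D. Kim. Time fractional parabolic equations with partially SMO coefficients. \emph{J. Differential Equations} 377 (2023), 759--808.

\bibitem{DR} H. Dong and J. Ryu. Weighted mixed-norm estimates for fractional parabolic equations with space-time nonlocal operators. arXiv:2608.24285.

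\bibitem{DY} H. Dong and T. Yastrzhembskiy. Global $L_p$ estimates for kinetic Kolmogorov--Fokker--Planck equations in divergence form. \emph{SIAM J. Math. Anal.} 56 (2024).

\bibitem{FJBE} R. Friedrich, F. Jenko, A. Baule, and S. Eule. Anomalous diffusion of inertial, weakly damped particles. \emph{Phys. Rev. Lett.} 96 (2006), 230601.

\bibitem{GIMV} F. Golse, C. Imbert, C. Mouhot, and A. Vasseur. Harnack inequality for kinetic Fokker--Planck equations with rough coefficients and application to the Landau equation. \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} 19 (2019), 253--295.

\bibitem{Go} R. Goodman. Lifting vector fields to nilpotent Lie groups. \emph{J. Math. Pures Appl.} 57 (1978), 77--85.

\bibitem{GI} J. Guerand and C. Imbert. Log-transform and the weak Harnack inequality for kinetic Fokker--Planck equations. \emph{J. Inst. Math. Jussieu} 22 (2023), 2749--2774.

\bibitem{HPZ} Z. Hao, X. Peng, and X. Zhang. H\"ormander's hypoelliptic theorem for nonlocal operators. arXiv:1901.06621.

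\bibitem{Ho} L. H\"ormander. Hypoelliptic second order differential equations. \emph{Acta Math.} 119 (1967), 147--171.

\bibitem{Ko} J. J. Kohn. Pseudo-differential operators and hypoellipticity. \emph{Proc. Sympos. Pure Math.} 23 (1973), 61--69.

\bibitem{Kr} A. J. Krener. A generalization of Chow's theorem and the bang-bang theorem to nonlinear control problems. \emph{SIAM J. Control} 12 (1974), 43--52.

\bibitem{KRZ} A. Kubica, K. Ryszewska, and R. Zacher. H\"older regularity for nonlocal in time subdiffusion equations with general kernel. arXiv:2409.04841.

\bibitem{MK} R. Metzler and J. Klafter. Subdiffusive transport close to thermal equilibrium: from the Langevin equation to fractional diffusion. \emph{Phys. Rev. E} 61 (2000), 6308--6311.

\bibitem{NSW} A. Nagel, E. M. Stein, and S. Wainger. Balls and metrics defined by vector fields I: basic properties. \emph{Acta Math.} 155 (1985), 103--147.

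\bibitem{PP} A. Pascucci and S. Polidoro. The Moser's iterative method for a class of ultraparabolic equations. \emph{Commun. Contemp. Math.} 6 (2004), 395--417.

\bibitem{RS} L. P. Rothschild and E. M. Stein. Hypoelliptic differential operators and nilpotent groups. \emph{Acta Math.} 137 (1976), 247--320.

\bibitem{Se} J. Serra. Regularity for fully nonlinear nonlocal parabolic equations with rough kernels. \emph{Calc. Var. Partial Differential Equations} 54 (2015), 615--629.

\bibitem{Si} L. Simon. Schauder estimates by scaling. \emph{Calc. Var. Partial Differential Equations} 5 (1997), 391--407.

\bibitem{Ta} L. Tartar. \emph{The General Theory of Homogenization}. Springer, Berlin, 2009.

\bibitem{Za} R. Zacher. A De Giorgi--Nash type theorem for time fractional diffusion equations. \emph{Math. Ann.} 356 (2013), 99--146.

\bibitem{Zh} X. Zhang. Nonlocal H\"ormander's hypoellipticity theorem. arXiv:1306.5016.

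\end{thebibliography}

\end{document}
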